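# Cutoff for the Bate–Connor walk, and entropic cutoff for affine recursions modulo almost every integer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bate–Connor walk on $\mathbb Z_n$ doubles with probability $p$ and otherwise takes an additive step. Pre-cutoff was known when $p$ is a negative power of $n$. We prove cutoff with a Gaussian profile for all odd $n$ when $p$ lies below a threshold $2^{-\Theta(\sqrt{\log\log n})}$, which we determine up to a constant factor. For fixed $p$ we prove cutoff with a Gaussian profile for almost all odd $n$. This follows from a general theorem: every non-commutative, finitely supported recursion $X_t=A_tX_{t-1}+B_t$ with integer coefficients and $A_t\ge1$ has cutoff at its entropic time for almost all admissible moduli. In particular, the entropy hypothesis in Eberhard and Varjú's theorem on the Chung–Diaconis–Graham process can be removed, as they conjectured.

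## 1. Introduction

Write $\lg=\log_2$ and $e(x)=e^{2\pi ix}$. Let $\|x\|$ be the distance from $x$ to $\mathbb Z$, and let $\Phi$ be the standard normal distribution function. "Whp" means with probability tending to 1.

For a chain on $\mathbb Z_n$ started at 0, let $d_n(t)$ be the total variation distance from uniform at time $t$. Put $t_{\rm mix}(\varepsilon)=\min\{t:d_n(t)\le\varepsilon\}$, with $\varepsilon\in(0,1)$ fixed. Our upper bounds hold for every starting point, so all the theorems also hold for the worst-case distance.

The **Bate–Connor walk** on $\mathbb Z_n$, with $n$ odd, moves from $x$ to $2x$ with probability $p=p_n$ (a *jump*), and otherwise to $x+\xi$ (a *step*). The law of $\xi$ is fixed and finitely supported in $\mathbb Z$. As in [BC], its support generates $\mathbb Z_n$ for every odd $n$. Dividing $\xi$ by a power of 2 does not change $d_n$, so we assume that the support has gcd 1. Put

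$$\kappa=\begin{cases}1,&\mathbb E\xi\ne0,\\2,&\mathbb E\xi=0,\end{cases}\qquad T=\lg(np^{1/\kappa}).$$

When $p\to0$, this $T$ differs by $O(1)$ from the $T_n$ of [BC].

### Previous results

To my knowledge, the following are the best previous results.

* For $p=1/(2n^\alpha)$ with $0<\alpha<\kappa$, Bate and Connor [BC] proved the pre-cutoff
$$(\log 2-o(1))\,T/p\le t_{\rm mix}(\varepsilon)\le(1+o(1))\,T/p .$$
They proved cutoff only for the chain observed at jump times. For constant $p$ they note an upper bound $O(\log n\log\log n)$.

* Chung, Diaconis and Graham [CDG] studied $X_t=2X_{t-1}+B_t$ with $B_t$ uniform on $\{-1,0,1\}$, which we call the *classical CDG process*. It mixes in $O(\log n)$ steps for almost all odd $n$, but needs order $\log n\log\log n$ steps when $n=2^m-1$. Hildebrand [H] proved polylogarithmic bounds for random multipliers.

* Eberhard and Varjú [EV, Theorem 1.1] considered $X_t=aX_{t-1}+B_t$, where $a\ge2$ is fixed and $B_t$ has finite support whose differences have gcd 1. Let $h$ be the entropy rate. They proved cutoff at $(\log n)/h$ for almost all $n$ coprime to $a$, and for almost all primes, **provided that $h>\frac12\log a$**. They conjectured that this hypothesis is unnecessary. Without it, their upper bound is larger by a factor 2, and holds for almost all primes in a weaker, logarithmic sense.

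### New results

For an integer $r\ge1$ put
$$p_r^*(n)=2^{-\sqrt{(\kappa/r)\lg\lg n}} .$$
This tends to zero more slowly than any negative power of $\log n$. The constants $0<c_0<1<C_0$ below depend only on the law of $\xi$.

**Theorem 1 (all odd moduli).** Let $n\to\infty$ through odd integers, with $p\le c_0\,p_1^*(n)$ and $T\to\infty$. Then, for every $y\in\mathbb R$,
$$d_n\Big(\Big\lfloor \frac{T+y\sqrt T}{p}\Big\rfloor\Big)\longrightarrow\Phi(-y).$$

**Theorem 2 (beyond the threshold).** Fix $r\ge1$.

(a) If $n$ is odd and $p\le c_0\,p_r^*(n)$, then $t_{\rm mix}(\varepsilon)\le(r+o(1))(\lg n)/p$.

(b) If $n=2^m-1$ and $C_0\,p_r^*(n)\le p\le\frac12$, then $t_{\rm mix}(\varepsilon)\ge(r+1-o(1))(\lg n)/p$.

(c) For every sequence $p_n\to0$ with $T\to\infty$, we have $t_{\rm mix}(\varepsilon)\sim T/p$ along a set of odd integers of relative density one.

Thus the range of $p$ in Theorem 1 is optimal up to the value of $c_0$. Moreover, for $n=2^m-1$ and $C_0p_r^*\le p\le c_0p_{r+1}^*$, there is cutoff at $(r+1)(\lg n)/p$.

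Next let $g_t(x)=A_tx+B_t$ be i.i.d. random maps, where $(A_t,B_t)$ has a fixed, finitely supported law on $\mathbb Z_{\ge1}\times\mathbb Z$. The two coordinates may be dependent. Assume that **the maps in the support do not all commute**. Then $\Lambda=\mathbb E\log A_1>0$.

Two possible values of $g_1\circ g_2$ with the same multiplier differ by an integer constant. Let $D\ge 1$ be the gcd of all these constants. Call $n$ *admissible* if it is coprime to $D$ and to every possible value of $A_1$.

Put $W_t=g_1\circ\dots\circ g_t$, viewed as a map on $\mathbb Z$. Its *information* is $I_t=-\log P_t(W_t)$, where $P_t$ is the law of $W_t$.

**Theorem 3 (affine recursions).** The limits $h=\lim\mathbb EI_t/t$ and $v=\lim\sqrt{\operatorname{Var}(I_t)/t}$ exist and are finite, and $0<h\le\Lambda$. There is a set $\mathcal E\subset\mathbb N$ with
$$|\mathcal E\cap[1,N]|=O\big(N\exp(-(\log N)^{1/12})\big)$$
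such that, as $n\to\infty$ through admissible integers outside $\mathcal E$, the chain $X_t=g_t(X_{t-1})\bmod n$ satisfies
$$t_{\rm mix}(\varepsilon)\sim\frac{\log n}{h}.$$
If $h<\Lambda$, then more precisely
$$t_{\rm mix}(\varepsilon)=\frac{\log n}{h}+\Big(\frac{v}{h^{3/2}}\,\Phi^{-1}(1-\varepsilon)+o(1)\Big)\sqrt{\log n}. \tag{1}$$

The set $\mathcal E$ is so small that the theorem also covers almost all primes. In the setting of [EV] we have $D=1$, so Theorem 3 proves their conjecture.

**Theorem 4.** For the Bate–Connor walk with any fixed $p\in(0,1)$, and for the classical CDG process, we have $h<\Lambda$ and $v>0$. Hence both chains have the non-degenerate Gaussian profile (1) for almost all odd $n$ and almost all primes.

### Methods and credit

Bounding Fourier coefficients by digit changes, and the test function in Theorem 2(b), come from [CDG]. Discarding heavy atoms before averaging over moduli comes from [EV], as does the use of Hölder's inequality in Lemma 6. Our divisor count is the mechanism of Gallagher's larger sieve, which [EV] also use. Lemma 9 is an Erdős–Kahane type count. Lemma 8 uses the standard dyadic argument for almost additive processes; compare [MS].

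The main new step is in Proposition 10. We split the increments along a sparse *random* set of times and apply Cauchy–Schwarz to the average over this set. This gives decay at every nonzero frequency at a negligible cost in entropy.

Below, $c,C>0$ are constants that may change from line to line. In Sections 2 and 3 they do not depend on $p$.

## 2. Estimates for the Bate–Connor walk

Let $(G_j,S_j)_{j\ge0}$ be i.i.d., where $\mathbb P(G_j=i)=p(1-p)^i$ for $i\ge 0$ and $S_j$ is a sum of $G_j$ independent steps. Put $Z_k=\sum_{j<k}2^jS_j$. If $\tau_k$ is the time of the $k$th jump and $X_0=x$, then
$$(X_{\tau_k},\tau_k)\overset d=\Big(2^kx+2Z_k \bmod n,\;k+\sum_{j<k}G_j\Big). \tag{2}$$

We can also read the moves backwards from a fixed time $t$, and extend them to an infinite i.i.d. sequence. Let $J\sim{\rm Bin}(t,p)$ be the number of jumps, and let $b=\max|\xi|$. The walk on $\mathbb Z$ started at 0 is then realised so that, on the event $J\ge k$,
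$$X_t=Z_k+2^kR,\qquad R\in\mathbb Z,\quad |R|\le bt\,2^{J-k}. \tag{3}$$

Let $\phi(\theta)=\mathbb Ee(\theta\xi)$ and
$$\Psi(\theta,u)=\mathbb E\,e(\theta S_0+uG_0)=\frac{p}{1-(1-p)e(u)\phi(\theta)},\qquad \psi(\theta)=\Psi(\theta,0).$$

For the rest of Sections 2 and 3 assume $p\le\frac12$. If $|z|\le1$, then $\operatorname{Re}(1-z)\ge0$, so $|1-(1-p)z|^2\ge p^2+(1-p)^2|1-z|^2$. Hence
$$|\Psi(\theta,u)|^2\le\frac1{1+\Gamma(\theta,u)^2},\qquad\text{where }\ \Gamma(\theta,u)=\frac{|e(-u)-\phi(\theta)|}{2p}. \tag{4}$$

The gcd assumption and Taylor's theorem give $|1-\phi(\theta)|\asymp\|\theta\|^\kappa$. We also have
$$|e(-u)-\phi(\theta)|+|e(-u)-\phi(2\theta)|\ge c\,(\|u\|+\|\theta\|^\kappa). \tag{5}$$
Indeed, if the left side vanishes, then $u+x\theta$ and $u+2x\theta$ are integers for all $x$ in the support of $\xi$. This forces $\theta,u\in\mathbb Z$. Near $(0,0)$ the left side is at least $|\phi(2\theta)-\phi(\theta)|\ge c|\theta|^\kappa$, and also at least $4|u|-C|\theta|^\kappa$. These two bounds and compactness prove (5).

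For a large constant $K$, chosen in the next proof, define
$$w(\theta)=\min\{1,(Kp)^2\|\theta\|^{-2\kappa}\},\qquad \Sigma_k=\sum_{s=1}^{n-1}\prod_{j<k}w(2^js/n).$$

The variables $X_{\tau_k}$ and $\tau_k$ are dependent. To pass from jump times to deterministic times, we therefore control their joint law.

**Lemma 5.** Suppose that $k\to\infty$, $k\ge T$ and $\Sigma_k\to0$. Then, uniformly in $t$ and in the starting point,
$$d_n(t)\le\mathbb P({\rm Bin}(t,p)<k)+o(1).$$

*Proof.* We first show that, for $k\ge4$,
$$\int_0^1\prod_{j<k}|\Psi(2^j\theta,u)|^2\,du\le\frac{Cp}{\sqrt k}\Big(\prod_{j<k}w(2^j\theta)+4^{-k}w(\theta)\Big). \tag{6}$$
By (4) and (5), there is a constant $C_1$ such that
$$|\Psi(\theta,u)\Psi(2\theta,u)|^2\le\min\Big\{1,\frac{(C_1p)^2}{(\|u\|+\|\theta\|^\kappa)^2}\Big\}.$$

*The range $\|u\|>5C_1p$.* Group the factors in consecutive pairs. The first pair is at most $w(\theta)$ if $K\ge C_1$. The second is at most $(C_1p/\|u\|)^2$, whose integral over this range is $O(p)$. Every other pair is at most $1/25$. So this range contributes at most $Cp\,5^{-k}w(\theta)$.

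*The range $\|u\|\le5C_1p$.* If $K$ is large and $\|\theta\|^\kappa\ge Kp$, then $\Gamma(\theta,u)\ge c\|\theta\|^\kappa/p$, with $c$ independent of $K$. For $K$ large this gives $|\Psi(\theta,u)|^2\le w(\theta)/2$. For all other $\theta$ we have $w(\theta)=1$. So in every case
$$|\Psi(\theta,u)|^2\le w(\theta)\max\{\tfrac12,(1+\Gamma(\theta,u)^2)^{-1}\}.$$
Let $e(-u_0)$ be a point of the unit circle nearest to $\phi(\theta)$. Then
$$|e(-u)-\phi(\theta)|\ge\tfrac12|e(-u)-e(-u_0)|\ge2\|u-u_0\|.$$
Therefore, for every $\theta$, the integral over this range of the $k$th power of the maximum is at most
$$10C_1p\,2^{-k}+p\int_{\mathbb R}(1+x^2)^{-k}dx\le Cp/\sqrt k.$$
Hölder's inequality with $k$ factors now proves (6).

Next we sum (6) over $\theta=s/n$. Comparison with an integral gives $\sum_{s=1}^{n-1}w(s/n)\le Cnp^{1/\kappa}=C2^T$. Put
$$f(z,i)=\mathbb P(X_{\tau_k}=z,\ \tau_k=i)-\tfrac1n\mathbb P(\tau_k=i).$$
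By (2) and Parseval's identity on $\mathbb Z_n\times\mathbb Z$,
$$n\sum_{z,i}f(z,i)^2\le\frac{Cp}{\sqrt k}\,(\Sigma_k+2^{-k}).$$
We have $\operatorname{Var}\tau_k\le k/p^2$. For $y\ge1$, apply Cauchy–Schwarz where $|i-k/p|\le y\sqrt k/p$, and Chebyshev's inequality elsewhere. This gives
$$\sum_{z,i}|f(z,i)|\le C\sqrt{y(\Sigma_k+2^{-k})}+2y^{-2}.$$
Since $y$ is arbitrary, $\sum|f|\to0$.

So, with total variation error $o(1)$, we may replace $X_{\tau_k}$ by a uniform variable independent of $\tau_k$. The later moves are independent of this pair and preserve the uniform law. Hence $d_n(t)\le\mathbb P(\tau_k>t)+o(1)$. ∎

Put $\ell=\kappa^{-1}\lg(1/p)$, so that $T=\lg n-\ell$. The value $p=p_r^*(n)$ corresponds to
$$\ell_r=\sqrt{(\lg\lg n)/(r\kappa)},\qquad\text{that is,}\qquad 2^{r\kappa\ell_r^2}=\lg n .$$

Given $\theta$, let $\theta_j\in[-\frac12,\frac12)$ represent $2^j\theta$ modulo 1. Define the *carries* $c_j\in\{-1,0,1\}$ by $\theta_{j+1}=2\theta_j-c_j$. A nonzero carry at $j$ forces $|\theta_j|\ge\frac14$.

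**Lemma 6.** Fix $r\geq 1$, and let $p$ be as in Theorem 2(a), with the constant there sufficiently small. If $2\le k\le2\lg n$ and $k-T\to\infty$, then $\Sigma_{rk}\to0$.

*Proof.* Doubling permutes the nonzero residues, so Hölder's inequality gives
$$\Sigma_{rk}\le\sum_{s=1}^{n-1}\prod_{j<k}w(2^js/n)^r.$$
Group the fractions $\theta=s/n$ by their pattern of carries $(c_j)_{0\le j\le k-2}$.

Within one group, the numbers $\theta_{k-1}$ are distinct and lie in an arithmetic progression with difference $2^{k-1}/n=2^{k-1-T}p^{1/\kappa}$. So the sum of $w(\theta_{k-1})^r$ over the group is at most
$$2+2K^2\sum_{i\ge1}(i\,2^{k-1-T})^{-2\kappa}=2+o(1).$$
For the zero pattern, the $\theta_{k-1}$ are nonzero multiples of the difference, so the sum is $o(1)$.

Now take a pattern with nonzero carries at $j_1<\dots<j_q$, and put $j_0=-1$. For $0\le d<j_i-j_{i-1}$ we have $|\theta_{j_i-d}|=2^{-d}|\theta_{j_i}|\ge2^{-d-2}$. Therefore
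$$w(\theta_{j_i-d})\le4^{-\kappa(\ell'-d)_+},\qquad\text{where }\ \ell'=\lfloor\ell-2-\kappa^{-1}\lg K\rfloor .$$
It follows that
$$\prod_{j\le k-2}w(\theta_j)^r\le\prod_{i=1}^q\omega(j_i-j_{i-1}),\qquad\text{where }\ \omega(g)=\prod_{0\le d<g}4^{-r\kappa(\ell'-d)_+}.$$

Choose the constant in the hypothesis so small that $\ell'\ge\ell_r$. We have $\omega(g)\le4^{-\ell'}$ for all $g\ge1$. For $g\ge\ell'$ we have
$$\omega(g)=2^{-r\kappa\ell'(\ell'+1)}\le2^{-\ell'}/\lg n.$$
Hence
$$\Omega:=2\sum_{g=1}^k\omega(g)\le2\ell'4^{-\ell'}+4\cdot2^{-\ell'}\to0.$$
Summing over the positions and signs of the carries gives $\Sigma_{rk}\le o(1)+3\sum_{q\ge1}\Omega^q\to0$. ∎

**Lemma 7.** If $T\to\infty$ and $k=\lfloor T-T^{1/4}\rfloor$, then, uniformly in $t$,
$$d_n(t)\ge\mathbb P({\rm Bin}(t,p)<k)-o(1).$$

*Proof.* Run the walk on $\mathbb Z$ from 0. Let $S_i^*$ be the largest absolute partial sum of the steps between jumps $i-1$ and $i$. Then $\mathbb ES_i^*\le Cp^{-1/\kappa}$. This follows from the triangle inequality if $\kappa=1$, and from Doob's $L^2$ inequality if $\kappa=2$. Thus
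$$\mathbb E\max_{t<\tau_k}|X_t|\le\sum_{i=1}^k2^{k-i}\,\mathbb ES_i^*\le Cn2^{k-T}=o(n).$$
By Markov's inequality, some fixed set of $o(n)$ residues contains $X_t$ with probability at least $\mathbb P(\tau_k>t)-o(1)$. ∎

## 3. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $t=\lfloor(T+y\sqrt T)/p\rfloor$. Since $p\to0$ and $T\to\infty$, the central limit theorem gives
$$\mathbb P({\rm Bin}(t,p)<k)\to\Phi(-y)\qquad\text{whenever } k=T+o(\sqrt T).$$
Lemma 7 gives the lower bound. Lemmas 5 and 6, with $r=1$ and $k=\lceil T+T^{1/4}\rceil$, give the upper bound. ∎

**Proof of Theorem 2(a).** Take $k=\lceil\lg n\rceil$ in Lemma 6, noting that $k-T\ge\ell\to\infty$. Then apply Lemma 5 with $rk$ in place of $k$, and the law of large numbers. ∎

**Proof of Theorem 2(b).** Fix $\delta\in(0,1)$ and let $t=\lfloor(r+1-\delta)m/p\rfloor$. We show that $d_n(t)\to1$. Put
$$q=\lfloor\delta m/4\rfloor,\qquad F(z)=\sum_{0\le i<q}e(2^iz/n).$$
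Under the uniform law, $\mathbb E|F|^2=q$.

Whp $rm\le J\le(r+1-\delta/2)m$. Also $2^{rm}\equiv1 \pmod n$ and $t=m^{1+o(1)}$. So (3) gives, whp,
$$|F(X_t)-F(Z_{rm})|\le2\pi\,2^q\,bt\,2^{(1-\delta/2)m}/n=o(1).$$

Since $2^m\equiv1\pmod n$, we have $\mathbb EF(Z_{rm})=q\Pi^r$, where $\Pi=\prod_{j<m}\psi(2^j/n)$. From $|\psi(\theta)|^{-1}\le1+C\|\theta\|^\kappa/p$ and $\ell\ge\frac12$ we get
$$|\Pi|^{-1}\le\prod_{d\ge0}\big(1+C2^{\kappa(\ell-d)}\big)\le2^{\kappa\ell^2/2+C_2\ell},$$
where $C_2$ depends only on the law of $\xi$.

Changing one $S_j$ by $\Delta$ changes $F(Z_{rm})$ by at most
$$\sum_{0\le i<m}\min\{2,\,2\pi|\Delta|2^i/n\}\le C\log(2+|\Delta|).$$
Now $|S_j|\le bG_j$, and $pG_j$ has a uniformly exponential tail. So the Efron–Stein inequality gives $\operatorname{Var}F(Z_{rm})\le Crm\ell^2$.

Suppose that $m|\Pi|^{2r}/\ell^2\to\infty$. By Chebyshev's inequality, the set $\{|F|\ge q|\Pi|^r/2\}$ then has uniform measure $o(1)$ and contains $X_t$ whp, so $d_n(t)\to1$.

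It remains to check this condition. By hypothesis $\kappa(\ell_r-\ell)\ge\lg C_0$, so
$$m|\Pi|^{2r}\ge2^{r\kappa(\ell_r^2-\ell^2)-2rC_2\ell}\ge2^{r\ell_r(\lg C_0-2C_2)}.$$
Since $\ell\le\ell_r$ and $\ell_r\to\infty$, any $C_0$ with $\lg C_0>2C_2$ suffices. ∎

**Proof of Theorem 2(c).** Lemma 7 gives the lower bound for all odd $n$. Along those $n$ to which Theorem 1 does not apply, we have $T\sim\lg n$. So it suffices to prove $t_{\rm mix}(\varepsilon)\le(1+o(1))(\lg n)/p$ for almost all odd $n$.

Fix $\eta\in(0,1)$. Let $Q$ be a power of 2, and consider odd $n\in(Q/2,Q]$. Put $k=\lceil(1+\eta)\lg Q\rceil$. Let $\delta_Q$ be the maximum of $(4^\kappa Kp_n)^2$ over these $n$, so that $\delta_Q\to0$. A nonzero carry at $j$ gives $w(\theta_j)\le\delta_Q$.

For a power of two $Y$ with $2\le Y\le Q$, consider reduced fractions with denominator in $(Y/2,Y]$. They are $Y^{-2}$-separated. The first $l=\lceil(1+\eta)\lg Y\rceil$ carries confine $\theta_0$ to an interval of length $2^{-l}$. So each pattern occurs for at most $2Y^{1-\eta}$ such fractions, and the zero pattern occurs for none. Each fraction arises from at most $2Q/Y$ moduli. Hence
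$$\sum_n\Sigma_k\le4Q\sum_YY^{-\eta}\big((1+2\delta_Q)^l-1\big)=o(Q),$$
by dominated convergence.

So $\Sigma_k\to0$ along a set of relative density one. On that set Lemma 5 gives $t_{\rm mix}(\varepsilon)\le(1+\eta+o(1))(\lg n)/p$. Finally, let $\eta\to0$ sufficiently slowly. ∎

## 4. The information of an affine random walk

We now work in the setting of Theorem 3. Put $M_t=A_1\cdots A_t$ and $b=\max|B_1|$. Then $X_t$ has the law of $W_t(X_0)\bmod n$, and
$$W_t(x)=M_tx+\sum_{j=1}^tM_{j-1}B_j,\qquad |W_t(0)|\le btM_t. \tag{7}$$
The multiplier $M_t$ takes at most $(t+1)^C$ values.

We use two elementary facts. First, at most $e^y$ maps have information at most $y$. Second, for every set $\mathcal W$ of maps,
$$\mathbb P(W_t\in\mathcal W)\le\mathbb P(I_t<y)+|\mathcal W|e^{-y}. \tag{8}$$

**Lemma 8.** The limits $h$ and $v$ exist and are finite, $0<h\le\Lambda$, and $(I_t-ht)/\sqrt t$ converges in law to $N(0,v^2)$.

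*Proof.* *Almost additivity.* Split the $t$ maps into two consecutive blocks, so that $W_t=W'\circ W''$. Let $I'$ and $I''$ be the informations of $W'$ and $W''$. The *defect*
$$\Delta=I'+I''-I_t\ge0$$
is minus the logarithm of the conditional probability of $(W',W'')$ given $W_t$.

Given $W_t$, there are at most $(t+1)^C$ choices for the multiplier $M'$ of $W'$. We have $W'(0)\equiv W_t(0)\pmod{M'}$, so by (7) there are then at most $2bt+1$ choices for $W'(0)$. These determine $W'$, and hence $W''$. Thus $\mathbb Ee^\Delta\le(t+1)^{C}$, and so $\|\Delta\|_{L^2}\le C\log(2t)$.

*The mean.* The entropy $H_t=\mathbb EI_t$ is subadditive, so $h$ exists and $H_t\ge ht$. Iterating $H_{2t}\ge2H_t-C\log(4t)$ gives $H_t\le ht+C\log(2t)$.

*Fluctuations.* A bar will denote centring. Cut time into $N=\lceil t/m\rceil$ blocks of length $m$, the last possibly shorter. Merge neighbouring blocks in pairs, round after round, until one block remains. Round $i$ has at most $2N/2^i$ merges. Their defects are independent, and each has $L^2$ norm at most $C\log(2^im)$. Therefore
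$$\Big\|\bar I_t-\sum_{\rm blocks}\bar I_{\rm block}\Big\|_{L^2}\le C\sum_{i\ge1}\sqrt{N/2^i}\,\log(2^im)\le C\sqrt N\log(2m). \tag{9}$$
Put $v_t=\|\bar I_t\|_{L^2}/\sqrt t$. By (9),
$$\limsup_{t\to\infty}|v_t-v_m|\le C\log(2m)/\sqrt m,$$
so $v_t$ converges to a finite limit $v$. The limit law follows by applying the ordinary central limit theorem to the block sum in (9), and then letting $m\to\infty$.

*The bound $h\le\Lambda$.* By (7) and the law of large numbers, $W_t$ lies whp in a set of $e^{(\Lambda+o(1))t}$ maps. Since $I_t/t\to h$ in probability, (8) gives $h\le\Lambda$.

*The bound $h>0$.* Take non-commuting maps $g,g'$ in the support, and a map $f$ in the support with multiplier greater than 1. The maps $u=g\circ g'\circ f^l$ and $u'=g'\circ g\circ f^l$ have the same multiplier. They differ by a nonzero constant that does not depend on $l$. Fix $l$ so large that the multiplier exceeds the absolute value of this constant. Then $u(\mathbb Z)\cap u'(\mathbb Z)=\emptyset$.

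Cut the word $g_1\cdots g_t$ into blocks of length $l+2$. Reveal every block, except that we do not distinguish the word defining $u$ from the word defining $u'$. The expected number of hidden binary choices is at least $ct$ for large $t$. Given the revealed data, these choices are i.i.d. with a fixed non-degenerate law. Different choices give different maps $W_t$: cancel the common prefix and use the disjointness of the images. Hence $H_t\ge ct$. ∎

## 5. Proof of Theorem 3

Group the maps in pairs, writing $g_{2j-1}\circ g_{2j}(x)=\alpha_jx+\beta_j$. Put $m_j=\alpha_1\cdots\alpha_j$, and let $a$ be the largest possible value of $\alpha_j$.

Let $Q$ be a large power of 2, and put $L=\log Q$ and $\eta=1/\log L$. Given $\alpha_1,\dots,\alpha_k$, call $j\in\{0,\dots,k-1\}$ *active* for $\theta$ if $\|m_j\theta\|\ge1/(2a)$. Call an admissible $n$ *slow* if some fraction $s/n\notin\mathbb Z$ has at most $L^{4/5}$ active indices.

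**Lemma 9.** Fix $\alpha_1,\dots,\alpha_k$ with $k\le L^2$ and $m_k\ge Q^{1+\eta}$. If $Q$ is large in terms of $a$, then at most $Q\exp(-L^{1/6})$ admissible $n\le Q$ are slow.

*Proof.* Let $Y$ be a power of 2 with $2\le Y\le Q$. Starting from 0, greedily cut disjoint consecutive windows $[i,i')$ out of $[0,k)$, with
$$Y^{1+\eta}\le m_{i'}/m_i<aY^{1+\eta}.$$
If there are $R$ windows, then $R\ge1$ and $Q\le m_k<(aY^{1+\eta})^{R+1}$. So $R\ge cL/\log Y$.

Let $\theta$ be a reduced fraction with admissible denominator $q\in(Y/2,Y]$ and at most $L^{4/5}$ active indices. Some window $[i,i')$ then contains at most
$$f=\lfloor CL^{-1/5}\log Y\rfloor$$
active indices.

Let $\theta_j\in[-\frac12,\frac12)$ represent $m_j\theta$ modulo 1. By admissibility, each $\theta_j$ has denominator exactly $q$. Write $\theta_{j+1}=\alpha_{j+1}\theta_j-c_j$. The $c_j$ are integers with $|c_j|\le a$, and $c_j=0$ if $j$ is inactive. Since $|\theta_{i'}|\le\frac12$, the carries $(c_j)_{i\le j<i'}$ confine $\theta_i$ to an interval of length at most $Y^{-1-\eta}$.

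These carries cannot all vanish, since that would give $|\theta_i|<1/q$. So $f\ge1$, which forces $\log Y\ge cL^{1/5}$. The number of choices for the window and its carries is at most
$$k(1+2ak)^f\le\exp(Cf\log L)\le Y^{\eta/2}.$$
Each resulting interval contains at most $2Y^{1-\eta}$ fractions with denominator at most $Y$. So there are at most $2Y^{1-\eta/2}$ possible values of $q$.

Every slow $n\le Q$ is a multiple of such a $q$, for some $Y$. Each $q$ has at most $2Q/Y$ multiples up to $Q$. Summing over $Y$, the number of slow $n\le Q$ is at most
$$CLQ\exp(-cL^{1/5}/\log L)\le Q\exp(-L^{1/6}).\qquad∎$$

**Proposition 10.** There is a set $\mathcal E_Q$ of at most $Q\exp(-L^{1/11})$ integers such that, as $Q\to\infty$,
$$d_n(t)\le\mathbb P(I_t<L+L^{2/5})+o(1).$$
This holds uniformly over admissible $n\le Q$ outside $\mathcal E_Q$, over all starting points $x$, and over even $t$ with $(1+2\eta)L/\Lambda\le t\le3L/h$.

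*Proof.* Fix such a $t=2k$. For a measure $\nu$ on $\mathbb Z$, write $\hat\nu(\theta)=\sum_z\nu(z)e(\theta z)$.

**Step 1: a random splitting.** Let $\mathcal J\subset\{1,\dots,k\}$ contain each index independently with probability $\rho=L^{-2/3}$, independently of the maps. Write
$$W_t(x)=m_kx+U+V,\qquad U=\sum_{j\in\mathcal J}m_{j-1}\beta_j,\quad V=\sum_{j\notin\mathcal J}m_{j-1}\beta_j .$$
We condition on the data
$$\mathcal G=\big(\mathcal J,\ (m_{j-1},\alpha_j)_{j\in\mathcal J},\ m_k\big).$$
Given $\mathcal J$ and all the $\alpha_j$, the variables $U$ and $V$ are independent, and the law of $U$ depends only on $\mathcal G$. Call this law $\mu_{\mathcal G}$. It follows that $U$ and $V$ are also independent given $\mathcal G$ alone.

Call $z$ *heavy* if $\mathbb P(V=z\mid\mathcal G)>1/Q$. Let $\nu_{\mathcal G}$ be the conditional law of $V$ with its heavy atoms deleted, without renormalising. Define
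$$\lambda=\mathbb E\big[\delta_{m_kx}*\mu_{\mathcal G}*\nu_{\mathcal G}\big].$$
This is a sub-probability measure on $\mathbb Z$, dominated by the law of $W_t(x)$. By Cauchy–Schwarz,
$$|\hat\lambda(\theta)|^2\le\mathbb E|\hat\mu_{\mathcal G}(\theta)|^2\cdot\mathbb E|\hat\nu_{\mathcal G}(\theta)|^2.$$
Consequently
$$\sum_{s=1}^{n-1}|\hat\lambda(s/n)|^2\le\Big(\max_{0<s<n}\mathbb E|\hat\mu_{\mathcal G}(s/n)|^2\Big)\Big(\sum_{s=0}^{n-1}\mathbb E|\hat\nu_{\mathcal G}(s/n)|^2\Big). \tag{10}$$
The right side does not depend on $x$.

**Step 2: the first factor in (10).** Put $\varphi_\alpha(\theta)=\mathbb E[e(\theta\beta_1)\mid\alpha_1=\alpha]$. The continuous periodic function $\mathbb E|\varphi_{\alpha_1}(\theta)|^2$ equals 1 only when $D\theta\in\mathbb Z$. So it is at most $1-c$ whenever $\|D\theta\|\ge1/(2a)$.

Averaging over $\mathcal J$ gives
$$\mathbb E|\hat\mu_{\mathcal G}(\theta)|^2=\mathbb E\prod_{j=1}^k\zeta_j,\qquad\text{where }\ \zeta_j=1-\rho+\rho\,|\varphi_{\alpha_j}(m_{j-1}\theta)|^2\in[0,1].$$
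Whether $j-1$ is active for $D\theta$ is determined by $\alpha_1,\dots,\alpha_{j-1}$. When it is active,
$$\mathbb E[\zeta_j\mid\alpha_1,\dots,\alpha_{j-1}]\le e^{-c\rho}.$$
So if $N$ is the number of indices active for $D\theta$, successive conditioning gives $\mathbb E[e^{c\rho N}\prod_j\zeta_j]\le1$.

For admissible $n$ and $0<s<n$ we have $Ds/n\notin\mathbb Z$. Hence
$$\mathbb E|\hat\mu_{\mathcal G}(s/n)|^2\le\exp(-c\rho L^{4/5})+\mathbb P(n\text{ is slow}).$$
Hoeffding's inequality gives $\mathbb P(m_k<Q^{1+\eta})\le\exp(-c\eta^2L)$. Lemma 9 gives
$$\sum_{n\le Q\text{ admissible}}\mathbb P(n\text{ is slow},\ m_k\ge Q^{1+\eta})\le Q\exp(-L^{1/6}).$$
By Markov's inequality, at most $Q\exp(-L^{1/7})$ of these summands exceed $\exp(-L^{1/7})$. Since $\rho L^{4/5}=L^{2/15}$, all other admissible $n\le Q$ satisfy
$$\max_{0<s<n}\mathbb E|\hat\mu_{\mathcal G}(s/n)|^2\le\exp(-L^{1/8}). \tag{11}$$

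**Step 3: the second factor in (10).** Let $\mathcal N$ be the set of $n\le Q$ with at most $L^{1/10}$ distinct prime factors. The divisor function has sum at most $Q(1+L)$ on $[1,Q]$. So at most $Q(1+L)2^{-L^{1/10}}$ integers $n\le Q$ lie outside $\mathcal N$.

If $z\ne z'$ are possible values of $V$, then $|z-z'|\le e^{CL}$. So $z-z'$ has at most $CL$ prime-power divisors, and hence at most $(CL)^{L^{1/10}}$ divisors in $\mathcal N$. Also $\sum_z\nu_{\mathcal G}(z)^2\le1/Q$. By orthogonality of characters, for every value of $\mathcal G$,
$$\begin{aligned}\sum_{n\in\mathcal N}\sum_{s=0}^{n-1}|\hat\nu_{\mathcal G}(s/n)|^2&\le Q\sum_{z,z'}\nu_{\mathcal G}(z)\nu_{\mathcal G}(z')\,\#\{n\in\mathcal N:n\mid z-z'\}\\&\le Q\big(1+(CL)^{L^{1/10}}\big)\le Q\exp(L^{1/9}).\end{aligned}$$
Take expectations and apply Markov's inequality. For all but $Q\exp(-L^{1/9})$ elements of $\mathcal N$,
$$\sum_{s=0}^{n-1}\mathbb E|\hat\nu_{\mathcal G}(s/n)|^2\le\exp(2L^{1/9}). \tag{12}$$

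Let $\mathcal E_Q$ consist of all the exceptions in Steps 2 and 3, over the $O(L)$ values of $t$. It has the stated size for large $Q$.

For every other admissible $n\le Q$, (11) and (12) bound (10) by $\exp(2L^{1/9}-L^{1/8})=o(1)$. By Parseval and Cauchy–Schwarz, $\lambda\bmod n$ is then within $o(1)$ in $\ell^1$ of $\lambda(\mathbb Z)$ times the uniform law. The law of $X_t$ dominates $\lambda\bmod n$, so
$$d_n(t)\le1-\lambda(\mathbb Z)+o(1)=\mathbb P(V\text{ is heavy})+o(1). \tag{13}$$

**Step 4: the deleted mass.** Whp $|\mathcal J|\le2\rho k=O(L^{1/3})$. Fix such a set $\mathcal J$. The data $(\mathcal G,(\beta_j)_{j\in\mathcal J})$ then take at most $\exp(CL^{1/3}\log L)$ values, because each $m_j$ takes at most $(t+1)^C$ values. Together with $V$, these data determine $W_t$. For each value of $\mathcal G$ there are at most $Q$ heavy points.

Thus, when $V$ is heavy, $W_t$ lies in a set $\mathcal W_{\mathcal J}$ that depends only on $\mathcal J$ and has at most $Q\exp(CL^{1/3}\log L)$ elements. Since $\mathcal J$ is independent of $W_t$, (8) gives
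$$\mathbb P(V\text{ is heavy})\le\mathbb P(I_t<L+L^{2/5})+\exp(CL^{1/3}\log L-L^{2/5})+o(1).$$
Together with (13), this proves the proposition. ∎

**Proof of Theorem 3.** Let $\mathcal E$ be the union of the sets $\mathcal E_Q\cap(Q/2,Q]$ over large powers of two $Q$. It satisfies the stated bound. For $n\in(Q/2,Q]$ we have $L=\log n+O(1)$.

At most $n\exp(-L^{2/5})$ maps have information at most $\log n-L^{2/5}$. Their values at 0 form a set of $o(n)$ residues. So for every $n$,
$$d_n(t)\ge\mathbb P(I_t\le\log n-L^{2/5})-o(1). \tag{14}$$

Since $d_n$ is non-increasing, it suffices to consider even $t$. Fix $\delta\in(0,1)$. If $t\sim(1-\delta)(\log n)/h$, then (14) and Lemma 8 give $d_n(t)\to1$. If $t\sim(1+\delta)(\log n)/h$, then Proposition 10 applies because $h\le\Lambda$, and gives $d_n(t)\to0$. This proves cutoff.

If $h<\Lambda$, Proposition 10 also applies to $t=(\log n)/h+y\sqrt{\log n}+O(1)$ for every fixed $y\in\mathbb R$. For such $t$, Lemma 8 gives
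$$\frac{I_t-\log n}{\sqrt{\log n}}\ \Longrightarrow\ N(hy,\ v^2/h).$$
Since $L^{2/5}=o(\sqrt{\log n})$, the upper and lower bounds match. If $v>0$, then $d_n(t)\to\Phi(-h^{3/2}y/v)$. If $v=0$, the limit is 1 for $y<0$ and 0 for $y>0$. In both cases (1) follows. ∎

## 6. Proof of Theorem 4

### The Bate–Connor walk with fixed $p$

Here $\Lambda=p\log2$. Doubling and a step of size $z$, composed in the two orders, differ by $z$. So $D=1$, and the admissible moduli are the odd integers.

**Proof that $h<\Lambda$.** On $\mathbb Z/2^k\mathbb Z$ define $F(z)=\sum_{i=1}^ke(z/2^i)$. We have
$$\mathbb E\,e(Z_k/2^i)=\prod_{d=1}^i\psi(2^{-d}).$$
The function $\psi$ never vanishes, and $\psi(\theta)=1+O(|\theta|)$. So these products converge to some $\Pi_\infty\ne0$, and $\mathbb EF(Z_k)=(\Pi_\infty+o(1))k$.

Changing one $S_j$ by $\Delta$ changes $F(Z_k)$ by at most $2\pi|\Delta|$. So $\operatorname{Var}F(Z_k)=O(k)$ by the Efron–Stein inequality. Hence $Z_k\bmod 2^k$ lies whp in
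$$\mathcal F=\{z:|F(z)|\ge|\Pi_\infty|k/2\}.$$
For uniform $z$, the terms $e(z/2^i)$ are martingale differences for the filtration generated by $z\bmod2^i$. Azuma's inequality, applied to real and imaginary parts, gives $|\mathcal F|\le4\cdot2^ke^{-\gamma k}$ for some constant $\gamma>0$.

Take $k=\lfloor pt-t^{2/3}\rfloor$. Whp $k\le J\le k+3t^{2/3}$. By (3) and (7), $W_t$ therefore lies whp in a set of $e^{o(t)}|\mathcal F|$ maps. By (8) and Lemma 8, $h\le p(\log2-\gamma)<\Lambda$.

**Proof that $v>0$.** Let $\mathsf d$ be doubling, and let $\mathsf s$ be a fixed nonzero step in the support. The words $\mathsf{ds}$ and $\mathsf{ssd}$ have different lengths but the same composition.

Parse $g_1g_2\cdots$ into i.i.d. codewords: take the next two letters if they are $\mathsf{ds}$, and otherwise take the next three. Reveal the first $\lfloor t/3\rfloor$ codewords, without distinguishing $\mathsf{ds}$ from $\mathsf{ssd}$. This determines their composition, and whp it leaves at least $ct$ choices hidden.

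Given the revealed data, the total length of these codewords is a constant plus a binomial variable with a fixed parameter in $(0,1)$. When at least $ct$ choices are hidden, this law is unimodal with largest atom $O(t^{-1/2})$. It is therefore within total variation $O(s/\sqrt t)$ of its shift by $s$.

Take $s=\lfloor c'\sqrt t\rfloor$ with $c'>0$ small. We can couple two copies of the word so that, with probability at least $\frac12$, these initial segments have the same composition and have lengths $l\le t$ and $l+s$. Continue both copies with the same independent letters. This couples $W_t$ and $W_{t+s}$ so that they agree with probability at least $\frac12$.

Suppose that $v=0$. By Lemma 8, $W_t$ lies whp in a set $\mathcal W$ of at most $e^{ht+hs/3}$ maps. By (8) and Lemma 8 again,
$$\mathbb P(W_{t+s}\in\mathcal W)\le\mathbb P(I_{t+s}<ht+2hs/3)+e^{-hs/3}\to0.$$
This contradicts the coupling.

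### The classical CDG process

Here $\Lambda=\log2$. Hare, Hare, Morris and Shen [HHMS] computed $h=(0.98876\ldots)\log2$; see also [EV, §1]. In particular $0.68<h<\Lambda$. It remains to prove that $v>0$.

Since $|W_s(0)|<2^s$, the count in Lemma 8 gives at most two factorisations. So $H_{2t}\ge2H_t-\log2$, and $ht\le H_t\le ht+\log2$.

Let $R_m(z)=3^m\,\mathbb P(W_m(0)=z)$. Then
$$R_{m+1}(2z)=R_m(z),\qquad R_{m+1}(2z+1)=R_m(z)+R_m(z+1).$$
By induction, the $m$th and $(m+1)$th Fibonacci numbers occur as adjacent values of $R_m$. Since $\log3-\log\frac{1+\sqrt5}2<0.62<h$, we can fix $m$ and a map $g$ with
$$-\log P_m(g)\le hm-2\log2-1.$$

Condition on the event $g_{s+1}\circ\dots\circ g_{s+m}=g$, where $0\le s\le t-m$. Defects are nonnegative, so the conditional mean of $I_t$ is at most
$$H_s+H_{t-s-m}-\log P_m(g)\le ht-1\le\mathbb EI_t-1.$$
So the conditional expectation of $I_t$ given any block of $m$ consecutive maps has variance at least $P_m(g)$. The centred conditional expectations given disjoint blocks are projections of $\bar I_t$ onto mutually orthogonal subspaces. Bessel's inequality gives $\operatorname{Var}I_t\ge\lfloor t/m\rfloor P_m(g)$, so $v>0$. ∎
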